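# Extensive singularity in 2D Ising spin glasses with quantized bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the square-lattice Ising spin glass with independent, symmetric, odd-integer bonds, for which every excitation costs at least 4. The bond distribution depends on an integer $K$ and is the $\pm J$ distribution at $K=1$. We prove that the specific heat per spin is at least $T^a$, and that the entropy per spin above the ground state is at most $T^b$, whenever $T$ is small and both $K$ and the size $L$ exceed a fixed power of $1/T$. These bounds survive the thermodynamic limit, and for $K=\infty$ they hold at all low temperatures. For the $\pm J$ model itself we prove that the subextensive power law proposed by Fisch cannot occur. We do not prove a power law at $K=1$.

---

In 1988, Wang and Swendsen [1] proposed that the specific heat of the two-dimensional (2D) $\pm J$ spin glass vanishes like $e^{-2/T}$, although its gap is 4. Exact computations on finite lattices were later read as supporting $e^{-4/T}$ [2], $e^{-2/T}$ [3], and a power law [4].

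Fisch [5] fitted the logarithm $S_n$ of the degeneracy of the $n$th level to

$$S_n-S_0\approx f(L)\,n^{\psi},\qquad f(L)\propto[L^2(2\ln L-1)]^{\rho}, \tag{1}$$

with $\rho\approx0.192$ and $\psi\approx0.842$. He inferred a heat capacity proportional to $T^{5.33}$, in a range of $T$ which disappears as $L\to\infty$. An effective exponent near 4.2 was found in Ref. 6. The best present description is that of Thomas, Huse and Middleton [7]. They argued that large droplets whose entropy offsets their energy give a bulk specific heat near $T^3$, and they confirmed this numerically. All of these results rest on numerical data or scaling assumptions.

In this work we prove that the mechanism of Ref. 7 operates in a family of nearest-neighbor models with independent, identically distributed, quantized bonds. We know of no earlier proof of a bulk power law in such a model. We then show that Eq. (1), with the quoted exponents, is impossible for the $\pm J$ model.

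The Hamiltonian on the $L\times L$ torus, with $N=L^2$ spins, is

$$H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j . \tag{2}$$

Each bond is independently labeled *weak* or *strong*, with probability $1/2$ each. A weak bond is $\pm1$ with equal probability. A strong bond is uniform on the $2K$ odd integers between $-2K$ and $2K$. Thus $K=1$ is the symmetric $\pm J$ model. By $K=\infty$ we mean that each strong bond is replaced by the constraint $\sigma_i=\sigma_j$. This is the symmetric $\pm J$ model on the lattice whose strong clusters have been contracted to single spins.

Flipping a set of spins reverses an even number of odd bonds. All energy differences are therefore multiples of 4, for every $K$. Let $E_0$ be the ground state energy, and let $e^{S_n}$ be the number of states of energy $E_0+4n$. Write $\beta=1/T$, let $s_L(T)$ be the entropy per spin, and let $c_L(T)=\beta^2\,\mathrm{Var}(H)/N$ be the specific heat. An overbar denotes the average over bonds.

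**Theorem 1.** *There are positive constants $a,b,\kappa,T_0$, independent of $K$ and $L$, with the following properties. If $K\ge L$, then*

$$S_1-S_0\ge L^{b} \tag{3}$$

*with probability tending to 1 as $L\to\infty$. If $T\le T_0$ and $K,L\ge T^{-\kappa}$, then*

$$\overline{c_L(T)}\ \ge\ T^{a}, \tag{4}$$

$$\overline{s_L(T)-s_L(0)}\ \le\ T^{b}. \tag{5}$$

*The value $K=\infty$ is allowed throughout.*

In the thermodynamic limit, Eqs. (4) and (5) hold for $K^{-1/\kappa}\le T\le T_0$. This range lies below the gap and spans arbitrarily many decades when $K$ is large. For $K=1$ it is empty. We have not optimized the constants. Below, $C$ denotes a large constant, independent of $K$, $L$ and $T$, which may change from line to line.

The strong bonds form critical bond percolation. Their connected components will be called *clusters*. Using the largest bonds as a rigid skeleton is familiar from the highly disordered model [8]. Let $\Lambda_r=[-r,r]^2$. We need three published facts.

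(i) In an annulus of fixed aspect ratio, each of the following has probability bounded away from zero: a strong circuit around the hole, a strong radial crossing, and the absence of such a crossing. Increasing events are positively correlated [9].

(ii) There is a $\lambda\in(0,1)$ such that a strong crossing of $\Lambda_R\setminus\Lambda_r$ has probability at most $C(r/R)^{\lambda}$. The same bound holds for the absence of a strong circuit in that annulus [9].

(iii) Let $g$ and $h$ be $\{0,1\}$-valued functions of independent fair bits. Suppose a randomized algorithm determines $h$ and reads bit $e$ with probability $\delta_e$. Then [10]

$$|\mathrm{Cov}(g,h)|\le\sum_e\delta_e\,\mathbb P(e\text{ is pivotal for }g). \tag{6}$$

We first find two clusters which touch in many places. The eight sites surrounding a site $x$ form two arcs, $x+P$ and $x-P$, where

$$P=\{(0,1),(1,1),(1,0),(1,-1)\}.$$

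Call $x$ a *contact* between distinct clusters $A$ and $B$ if:

- the three bonds along each arc are strong;
- one arc lies in $A$ and the other in $B$;
- the four bonds at $x$ and the two bonds joining the arcs are weak.

**Lemma 1.** *For large $n$, the following has probability at least $1/(Cn^2)$. The box $\Lambda_{7n}$ contains two distinct clusters $A$ and $B$. The cluster $B$ contains a circuit surrounding $A$. Inside this circuit there are at least $n^{\lambda}/C$ contacts between $A$ and $B$, with disjoint $3\times3$ blocks.*

*Proof.* Let $R_k=\Lambda_{(k+1)n}\setminus\Lambda_{kn}$. Let $\mathcal G$ be the event that $R_1$ and $R_5$ contain strong circuits around the origin and that $R_6$ has no strong crossing. On $\mathcal G$, select circuits $\Gamma_1\subset R_1$ and $\Gamma_5\subset R_5$, each by a rule depending only on its own annulus. Call their clusters $A$ and $B$. Both lie in $\Lambda_{7n}$.

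Let $g$ be the indicator of $\mathcal G\cap\{A=B\}$, and let $h$ be the indicator of a strong crossing of $R_3$. By (i), $\mathbb Eg\ge1/C$ and $\mathbb Eh\le1-1/C$. Since $g\le h$,

$$\mathrm{Cov}(g,h)=\mathbb Eg\,(1-\mathbb Eh)\ge1/C .$$

To determine $h$, choose $r$ uniformly in $(2n+n,4n]$ and explore, within $R_3$, all strong paths starting from the boundary of $\Lambda_r$. This choice of algorithm follows Ref. 11. By (ii), $\delta_e\le Cn^{-\lambda}$ in $R_3$, and $\delta_e=0$ elsewhere. Equation (6) gives

$$\sum_{e\subset R_3}\mathbb P(e\text{ is pivotal for }g)\ge n^{\lambda}/C. \tag{7}$$

We turn a pivotal bond into a contact by a local modification of Aizenman–Grimmett type [12]. Let $e$ be pivotal, let $x$ be one of its ends, and put $Q=x+\Lambda_2$. When $e$ is strong, a simple strong path runs from $\Gamma_1$ to $\Gamma_5$ through $e$. Its first and last sites in $Q$, say $u$ and $v$, lie on the outer ring of $Q$. They are distinct, because they belong to different clusters when $e$ is weak.

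The ring is a cycle. It therefore contains two disjoint paths, possibly of length zero, linking $\{u,v\}$ to $\{x+(2,0),\,x-(2,0)\}$. Make all 60 bonds touching $Q$ weak, except for the following, which are made strong:

- the bond by which the path first enters $Q$ and the bond by which it last leaves;
- the two ring paths;
- the bonds from $x\pm(2,0)$ to $x\pm(1,0)$;
- the six bonds along the arcs $x\pm P$.

These bonds form two disjoint trees. One is attached outside $Q$ only to the cluster of $\Gamma_1$, and the other only to the cluster of $\Gamma_5$. So $\mathcal G$ still holds, $A\ne B$, and $x$ is a contact.

Each resulting configuration has at most $2^{60}$ preimages. By Eq. (7), the expected number of contacts in $R_3$, counted on $\mathcal G\cap\{A\neq B\}$, is at least $n^\lambda/C$. This number never exceeds $Cn^2$, so it is at least half its mean with probability at least $1/(Cn^2)$. At least one in 25 of the contacts can be chosen with disjoint blocks. ∎

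Next we show that small clusters act as single spins. Consider a cluster of $m$ sites and the energy of its strong bonds alone. Call the cluster *rigid* if this energy has a unique minimum up to reversal, and every other configuration costs at least $10m$ more. A rigid cluster is *frozen* when its spins take one of the two minimizing patterns. For $K=\infty$, all clusters are rigid and frozen.

**Lemma 2.** *Given the labels, a cluster of $m$ sites fails to be rigid with probability at most $6m^2/K$. A rigid cluster is frozen in every ground state. For $\beta\ge1$, it is frozen with thermal probability at least $1-e^{-\beta}$, whatever the other spins are.*

*Proof.* The first claim is the isolation argument of Ref. 13. For a strong bond $ij$, the lowest strong energies with $\sigma_i\sigma_j=+1$ and with $\sigma_i\sigma_j=-1$ differ by $w-2J_{ij}$, where $w$ does not depend on $J_{ij}$. This is smaller than $10m$ in magnitude with probability at most $3m/K$. There are at most $2m$ such bonds. Any configuration other than a given minimizer or its reverse differs from it on one of them, which proves the claim.

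At most $4m$ weak bonds touch the cluster, so their energy varies by at most $8m$. Every unfrozen pattern therefore costs at least $2m$ relative to a frozen one. The total relative weight of these patterns is at most $2^me^{-2\beta m}\le e^{-\beta}$. ∎

Call a translate of $\Lambda_{8n}$ *good* if the event of Lemma 1 occurs in it and both $A$ and $B$ are rigid. If $K\ge Cn^4$, a box is good with probability at least $1/(Cn^2)$. Condition on the labels and the strong bonds of a good box. Make a gauge transformation so that the frozen patterns of $A$ and $B$ are uniform. The weak bonds remain independent fair signs.

The *interior* consists of the spins inside the circuit which are not in $B$. When $B$ is frozen, the interior is decoupled from the rest of the sample. Freeze $A$ as well, and let $\tau=\pm1$ be its orientation relative to $B$. Let $Z_\tau$ be the partition function of the interior, and put $X=\ln(Z_+/Z_-)$.

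Select $M\le n^\lambda/C$ of the contacts. At the $i$th one, the two bonds joining the arcs have sum $2d_i$. The central spin has bonds of sum $p_i$ to $A$ and bonds of sum $q_i$ to $B$. Summing over this spin, the contact contributes the factor

$$2e^{2\beta d_i\tau}\cosh\beta(p_i\tau+q_i).$$

Put $\xi_i=p_iq_i/4$. The variables $\xi_i$ and $d_i$ are independent and take values in $\{0,\pm1\}$. Each nonzero value has probability $1/8$ for $\xi_i$ and $1/4$ for $d_i$. The contact adds $4\beta d_i+\xi_i\ln\cosh4\beta$ to $X$. With $Y=\sum_i\xi_i$ and $D=\sum_id_i$, we obtain the exact formula

$$X=X_0+4\beta(Y+D)-\zeta Y,\qquad \zeta=\ln\frac{2}{1+e^{-8\beta}}. \tag{8}$$

Here $X_0$ is the value of $X$ with the selected contacts deleted, and it is independent of $Y$ and $D$. The second term is an energy and the third is an entropy. They can be adjusted separately. By the local central limit theorem, for large $M$ and integers $y,d$,

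$$\mathbb P(Y=y,\ D=d)\ge\frac1{CM}\qquad\text{if }|y|,|d|\le11\sqrt M. \tag{9}$$

To control $X_0$ we use gauge symmetry, in the spirit of Ref. 14. Reverse, one at a time and in a fixed order, all the remaining bonds which leave $A$. They are weak, and there are at most $Cn^2$ of them. The complete reversal sends $X_0$ to $-X_0$, and each step changes $X_0$ by at most $4\beta$. Hence $|X_0|\le2\beta$ at some stage. Every stage has the original bond distribution, so

$$\mathbb P(|X_0|\le2\beta)\ge\frac1{Cn^2}. \tag{10}$$

We can now prove Eq. (3). Take $n=\lfloor L^{1/5}\rfloor$ and $M=\lfloor n^\lambda/C\rfloor$. As $\beta\to\infty$, write $X=\beta W+\Sigma+o(1)$, and likewise for $X_0$. Here $W$ is the lowest energy at $\tau=-1$ minus that at $\tau=+1$, and $\Sigma$ is the logarithm of the ratio of the two degeneracies. Equation (8) becomes

$$W=W_0+4(Y+D),\qquad \Sigma=\Sigma_0-Y\ln2 .$$

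The argument for Eq. (10) gives $|W_0|\le2$ with probability at least $1/(Cn^2)$. Since $W$ is a multiple of 4, this means $W_0=0$.

One of the two choices $Y=\pm\lfloor\sqrt M\rfloor$ makes $|\Sigma|\ge\lfloor\sqrt M\rfloor\ln2$. Given that choice, take $D=-Y-\operatorname{sgn}\Sigma$. The orientation with the larger degeneracy then lies exactly 4 above the other. Because the interior decouples, $S_1-S_0\ge|\Sigma|$.

By Eq. (9), all this happens in a given box with probability at least $1/(Cn^4M)\ge1/(CL)$. The torus contains at least $L^{8/5}/C$ disjoint boxes, and they are independent. So with probability tending to 1 we have $S_1-S_0\ge L^{\lambda/10}/C$, which proves Eq. (3).

To obtain the heat capacity, let $\beta$ be large and take $M=\lceil\beta^2\rceil$ and $n=\lceil C\beta^{2/\lambda}\rceil$. Suppose $|X_0|\le2\beta$. For $k=0,1$, let $y_k$ be the integer nearest to $(X_0+4\beta k)/\zeta$, so that $|y_k|\le10\beta$. If $Y=y_k$ and $D=k-y_k$, then Eq. (8) gives

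$$|X|\le\frac\zeta2,\qquad \frac{\partial X}{\partial\beta}=\frac{\partial X_0}{\partial\beta}+4k-\frac{8y_k}{e^{8\beta}+1}. \tag{11}$$

The values of the derivative for $k=0$ and $k=1$ differ by more than 3. One of them therefore exceeds 1 in magnitude.

Call a good box *resonant* if $|X|\le\zeta/2$ and $|\partial X/\partial\beta|\ge1$. Combining the probability of a good box with Eqs. (9) and (10),

$$\mathbb P(\text{a box is resonant})\ge\frac1{Cn^4\beta^2}. \tag{12}$$

In a resonant box, each value of $\tau$ has thermal probability greater than $0.4$. The mean energies of the two orientations differ by $|\partial X/\partial\beta|\ge1$. With $A$ and $B$ frozen, the interior energy thus has variance at least $1/5$.

Now fix the bonds, and pack the torus with at least $N/(Cn^2)$ disjoint boxes. Condition on the set of resonant boxes in which both $A$ and $B$ are frozen, and on all spins outside the interiors of those boxes. These interiors are then independent. By Lemma 2, each resonant box is in the set with probability at least $1/2$. The law of total variance gives

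$$\mathrm{Var}(H)\ge\tfrac1{10}\times(\text{number of resonant boxes}). \tag{13}$$

Averaging over the bonds, we find

$$\overline{c_L(T)}\ \ge\ \frac{\beta^2}{Cn^2}\cdot\frac1{n^4\beta^2}\ \ge\ \frac{T^{12/\lambda}}{C},$$

provided $K\ge Cn^4$ and $L\ge Cn$. This proves Eq. (4) for any $a>12/\lambda$ and $\kappa>8/\lambda$, once $T_0$ is small enough. The boxes are independent, so as $L\to\infty$ the bound also holds for typical samples.

For the upper bound, define

$$\Phi(\beta)=\ln Z+\beta E_0-S_0 .$$

This function is nonnegative and convex. Hence

$$N[s_L(T)-s_L(0)]=\Phi(\beta)-\beta\Phi'(\beta)\le2\Phi(\beta/2). \tag{14}$$

Let $\ell$ be the largest integer with $(2\ell+1)^2\le\beta$. Let $\mathcal C$ be the set of rigid clusters which fit in a translate of $\Lambda_\ell$. A *hole* is a connected component of the complement of such a cluster which the cluster encloses. A hole has at most $\beta$ sites, and all its outside neighbors belong to the enclosing cluster. Since clusters are disjoint and connected, two holes are either nested or disjoint. The maximal holes are not adjacent to each other, and the clusters enclosing them lie in no hole.

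A site $x$ lies in a hole if four conditions hold, with annuli centered at $x$:

- its own cluster does not reach distance $\ell^{1/4}$;
- there is a strong circuit between distances $\ell^{1/4}$ and $\ell^{1/2}$;
- there is no strong crossing from $\ell^{1/2}$ to $\ell$;
- the cluster of that circuit is rigid.

By (ii) and Lemma 2, the number $N_{\rm out}$ of sites in no hole satisfies

$$\overline{N_{\rm out}}/N\le C\beta^{-\lambda/8}+6\beta^2/K. \tag{15}$$

Restrict the partition function to configurations in which every cluster of $\mathcal C$ is frozen. By Lemma 2, this keeps all ground states and lowers $\ln Z$ by at most $2Ne^{-\beta}$. The restricted sum factorizes into one term for each maximal hole and one for the remaining spins. This is because the term for a hole does not depend on the orientation of its enclosing cluster.

Each hole contributes at most $2^\beta e^{-4\beta}\le e^{-\beta}$ to $\Phi$. The remaining spins contribute at most $N_{\rm out}\ln2$. Therefore

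$$\Phi(\beta)\le N_{\rm out}\ln2+3Ne^{-\beta}.$$

Together with Eqs. (14) and (15), this gives Eq. (5). Any $b<\lambda/10$ works for both Eqs. (3) and (5), and Theorem 1 is proved.

We now return to the $\pm J$ model, with any concentration of negative bonds and with periodic or antiperiodic boundaries. Let $\epsilon_L(T)=(\langle H\rangle-E_0)/N$. The following bound uses only standard ingredients. What matters is that its error term does not depend on $T$.

**Theorem 2.** *There is a nonrandom, nondecreasing function $\epsilon(T)$ such that, for all $L$, $T>0$, $t>0$ and $0<\delta<1$,*

$$\epsilon((1-\delta)T)-\frac{12(2+t)}{\delta L}\ \le\ \epsilon_L(T)\ \le\ \epsilon((1+\delta)T)+\frac{12(2+t)}{\delta L} \tag{16}$$

*with probability at least $1-6e^{-t^2}$.*

*Proof.* The function $\phi_L(\beta)=(\ln Z+\beta E_0)/N$ is convex, and $\phi_L'=-\epsilon_L$. Deleting a bond changes $N\phi_L$ by at most $2\beta$.

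Cut a free square of side $kL$ into free squares of side $L$. The mean of $\phi$ changes by at most $4\beta/L$. The free-boundary means therefore converge to a convex function $\phi$, with error at most $4\beta/L$. Closing the square into a torus adds at most another $4\beta/L$.

Reversing one of the $2N$ bonds changes $\phi_L$ by at most $4\beta/N$. The bounded difference inequality [15] then gives

$$|\phi_L(\beta)-\phi(\beta)|\le(8+4t)\beta/L$$

with probability at least $1-2e^{-t^2}$. Apply this at $\beta$ and at $\beta/(1\pm\delta)$, and bound $\phi_L'(\beta)$ by the two adjacent secant slopes. This yields Eq. (16), with $\epsilon=-\phi'$ for either one-sided derivative. ∎

Suppose now that the median of $\epsilon_L(T)$ equals

$$(1+o(1))\,G\,L^x(\ln L)^yT^\gamma,\qquad G,\gamma>0, \tag{17}$$

uniformly in the range where this expression lies between $L^{-2/3}$ and $L^{-1/3}$. Use Eq. (16) with $t=2$, and let $L\to\infty$ and then $\delta\to0$. It follows that $\epsilon(T)$ itself is given by Eq. (17) wherever that expression lies between $L^{-0.6}$ and $L^{-0.4}$.

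Choose $T$ so that the expression equals $L^{-1/2}$. For small $\mu>0$, the same $T$ is also in the allowed range for the size $\lfloor L^{1+\mu}\rfloor$. Both sizes must give the same $\epsilon(T)$, so $L^{\mu x}(1+\mu)^y\to1$. Hence

$$x=y=0,\qquad \epsilon(T)\sim G\,T^\gamma\quad\text{as }T\to0. \tag{18}$$

A power law in this range is necessarily a law of the infinite system.

The saddle point calculation of Ref. 5 turns Eq. (1) into Eq. (17), with

$$\gamma=\frac1{1-\psi},\qquad x=\frac{2\rho}{1-\psi}-2\approx0.43,\qquad y=\frac{\rho}{1-\psi}.$$

It asserts this form whenever the total thermal energy is much larger than 1 and much smaller than $L^2$, which includes the range used above. This contradicts Eq. (18). If a scaling form of this kind holds at all, it has no logarithmic factor, $\rho+\psi=1$, and the singularity is extensive.

The specific heat exponent, defined by $c\sim T^{-\alpha}$, is then $\alpha=1-1/\rho$. With $\theta_S=2\rho$, this is the relation $\alpha=1-2/\theta_S$ which Ref. 7 obtained from droplet scaling. The value of $\rho$ in Ref. 5 would give $\alpha\approx-4.2$, whereas its value of $\psi$ gives $-5.33$. At least one of the two is not asymptotic.

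Finally, the proof of Theorem 1 identifies the origin of the bulk singularity. Two rigid clusters which meet at $M$ contacts have a relative orientation whose energy can be of order 1 while its entropy is of order $\sqrt M$. They become thermally active at $T\sim M^{-1/2}$, and they occur with a probability which is only a power of $M$. For large $K$, critical percolation supplies such clusters. For $K=1$ they would have to be produced by frustration alone, and we have not been able to prove that they are.

In summary, we have proved power-law bounds on the bulk thermal behavior of a gapped 2D spin glass with independent bonds. They hold over arbitrarily many decades of temperature for large finite $K$, and at all low temperatures for $K=\infty$. For the $\pm J$ model we have excluded the subextensive scenario. A proof of its power law, and the value of $\alpha$, remain open.

---

[1] J.-S. Wang and R. H. Swendsen, Phys. Rev. B **38**, 4840 (1988).

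[2] L. Saul and M. Kardar, Phys. Rev. E **48**, R3221 (1993).

[3] J. Lukic, A. Galluccio, E. Marinari, O. C. Martin and G. Rinaldi, Phys. Rev. Lett. **92**, 117202 (2004).

[4] T. Jörg, J. Lukic, E. Marinari and O. C. Martin, Phys. Rev. Lett. **96**, 237205 (2006).

[5] R. Fisch, arXiv:cond-mat/0607622.

[6] H. G. Katzgraber, L. W. Lee and I. A. Campbell, Phys. Rev. B **75**, 014412 (2007).

[7] C. K. Thomas, D. A. Huse and A. A. Middleton, Phys. Rev. Lett. **107**, 047203 (2011).

[8] C. M. Newman and D. L. Stein, Phys. Rev. Lett. **72**, 2286 (1994).

[9] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Secs. 2.2, 11.7 and 11.8.

[10] R. O'Donnell, M. Saks, O. Schramm and R. A. Servedio, arXiv:cs/0508071, Sec. 3.3.

[11] H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019).

[12] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[13] K. Mulmuley, U. V. Vazirani and V. V. Vazirani, Combinatorica **7**, 105 (1987).

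[14] S. Chatterjee, arXiv:2301.04112.

[15] C. McDiarmid, in *Surveys in Combinatorics 1989* (Cambridge University Press, 1989), p. 148.
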